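\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{conclusion}{Conclusion}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The Spectral Expansion for the Hill Operator in $L_p$\\ and the Removal of Parentheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectral expansion of the Hill operator with an arbitrary complex-valued integrable potential converges in the norm of $L_p(\R)$ and almost everywhere for every $f\in L_p(\R)$, $1<p<\infty$. For each $p$ we determine exactly which principal values and which parentheses can be removed from it. The expansion without parentheses diverges for a Baire generic potential, but holds for almost every random perturbation of any potential.
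\end{abstract}

\section{Introduction and Preliminary Facts}

Let $q$ be a complex-valued function of period $1$ which is integrable over $[0,1]$. Our subject is the expansion in Bloch functions of the Hill operator $L=L(q)$, acting in $L_2(\R)$ by
\[
l(y)=-y''+qy .
\]
Denote by $L_t$ the operator given by $l$ in $L_2(0,1)$ under the conditions $y(1)=e^{it}y(0)$, $y'(1)=e^{it}y'(0)$. As $t$ runs over $\R$, the eigenvalues $\lambda_n(t)$ of $L_t$ fill the spectrum of $L$. We write $\Psi_{n,t}$ and $\Psi^*_{n,t}$ for the corresponding normalized eigenfunctions of $L_t$ and $L_t^*$, and put $\alpha_n(t)=(\Psi_{n,t},\Psi^*_{n,t})$.

For real $q$, Gelfand \cite{Ge} obtained the expansion
\begin{equation}\label{elegant}
f=\sum_n E_nf,\qquad E_nf=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1}{\alpha_n(t)}\Big(\int_\R f\,\overline{\Psi^*_{n,t}}\,dy\Big)\Psi_{n,t}\,dt .
\end{equation}
For complex $q$ the functions $1/\alpha_n$ may be unbounded, as they are for the potentials of Gasymov \cite{Ga}. McGarvey \cite{Mc} showed that their uniform boundedness means that $L$ is a spectral operator. Gesztesy and Tkachenko \cite{GT} expressed this condition through spectral data for $q\in L_2[0,1]$, and under it they expanded every $f\in L_2(\R)$. Veliev \cite{V0} expanded every $f\in L_2(\R)$ for asymptotically spectral operators.

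The general case was treated by Veliev in \cite{V1}, which is the starting point of this paper. He called a point $\lambda_n(t_0)$ an \emph{essential spectral singularity} (ESS) if $1/\alpha_n$ is not integrable near $t_0$. His main result \cite[Theorems 7--9]{V1} says that (\ref{elegant}) holds for every $q$, provided that principal values are taken at the ESS and the two spectral arcs adjacent to each gap are kept in one parenthesis. There $f$ is continuous and compactly supported, and the convergence is in $L_2(a,b)$ for finite $a,b$. In \cite{V2} he considered operators of any order and functions whose Gelfand transform is analytic near the real axis, again with local convergence. He also proved there that (\ref{elegant}) holds as it stands if and only if $L$ has no ESS and no ``ESS at infinity'', that is, $\sup_n\int|\alpha_n|^{-1}dt<\infty$. This condition is analysed for the Mathieu potential in \cite{V3}. Matrix coefficients and Dirac operators are treated in \cite{V4,V6}; see also the survey \cite{V5}.

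We obtain the following results, with no further assumption on $q$.

1. The expansion of \cite{V1} holds for \emph{every} $f\in L_p(\R)$, $1<p<\infty$, in the norm of $L_p(\R)$ and almost everywhere. For $p=2$ it converges unconditionally. It is equiconvergent with the Fourier integral uniformly on $\R$, and the range of $p$ is sharp for every $q$ (Theorem \ref{main} and Remark \ref{sharp}).

2. We find all principal values and all parentheses that can be removed, for each $1\le p<\infty$ (Theorems \ref{pv} and \ref{par}). In particular, (\ref{elegant}) holds locally for all $f\in L_p(\R)$, $1<p<\infty$, if and only if
\[
\sup_n\int_{-\pi}^{\pi}|\alpha_n(t)|^{-p}dt<\infty
\]
(Theorem \ref{eleg}). The endpoints $p=1$ and $p=\infty$ of this scale are the conditions of \cite{V2} and \cite{Mc}. We express the whole scale through spectral data. For example, let $\gamma_n$ be the $n$th gap and $\delta_n$ the deviation of the $n$th Dirichlet eigenvalue from its edge. Then (\ref{elegant}) holds for all continuous compactly supported $f$ if and only if $L$ has no ESS and, for some constant $C$,
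\begin{equation}\label{logc}
|\gamma_n|\ge \exp(-Cn/|\delta_n|)\quad\text{for all large $n$ with }\delta_n\neq0 .
\end{equation}

3. For a residual set of potentials, $L$ has no spectral singularities and yet (\ref{elegant}) diverges for some continuous compactly supported $f$. On the other hand, after an arbitrarily small random perturbation of any potential, (\ref{elegant}) almost surely holds locally for all $f\in L_2(\R)$ (Theorem \ref{typ}).

Several ideas used below are not new. The cancellation of singularities in a total Riesz projection is taken from \cite{V1}. The spectral data in our criteria are those of \cite{GT}, and the comparison of $|\gamma_n|+|\delta_n|$ with the entries of a $2\times2$ matrix is a version of an estimate of Djakov and Mityagin \cite{DM1}. Equiconvergence on a finite interval by contour integration is classical (see \cite{DM2}). On the whole line it was proved for the self-adjoint Hill operator by Il'in and Antoniou \cite{IA}. Our main new tool is Lemma \ref{normal}, which reduces the singular part of a Bloch projection to one scalar function of $t$, uniformly in $n$.

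Section 2 is devoted to the singularities of the projections, Section 3 to the expansion theorems, and Section 4 to typical potentials. Throughout, $C$ denotes positive constants independent of $n,t,R,f$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. We write $L_p=L_p(\R)$ and $p'=p/(p-1)$, and $C_c$ is the set of continuous compactly supported functions. We need three groups of preliminary facts.

\textbf{(a) Bloch eigenvalues and projections.} Let $Y=(\theta,\varphi)$ be the row of solutions of $l(y)=\lambda y$ with $\theta(0)=\varphi'(0)=1$, $\theta'(0)=\varphi(0)=0$. Define the monodromy matrix $M(\lambda)\in SL_2(\C)$ by $Y(x+1)=Y(x)M$, and let $F=\operatorname{tr}M$. The eigenvalues of $L_t$ are the roots of $F(\lambda)=2\cos t$. Put
\[
\kappa_n(t)=\pi n-\dist(t,\pi n+2\pi\Z),\qquad n=1,2,\dots
\]
The eigenvalues can be numbered, with multiplicity, so that each $\lambda_n$ is continuous, even and $2\pi$-periodic, and $\sqrt{\lambda_n(t)}-\kappa_n(t)\to0$ uniformly in $t$ (see \cite[Section 1]{V1}, where the index runs over $\Z$). We fix such a numbering and sum (\ref{elegant}) in this order.

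For each $n$, the eigenvalue $\lambda=\lambda_n(t)$ is simple for all but finitely many $t$ in a period. Its Riesz projection $P_n(t)$ then has norm $1/|\alpha_n(t)|$ and kernel
\begin{equation}\label{kernel}
P_n(t;x,y)=-\frac{Y(x)(M-e^{-it})JY(y)^T}{F'(\lambda)},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
For $\varphi(1,\lambda)\ne0$ this is a restatement of formulas (22), (25), (29) of \cite{V1}, and the general case follows by continuity. The point $\lambda_n(t_0)$ is a \emph{spectral singularity} if $1/\alpha_n$ is unbounded near $t_0$.

For a continuous kernel $K$ on $[0,1]^2$, let $|K|$ be its maximum modulus and $\|K\|$ its norm as an operator in $L_2(0,1)$. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm. Since $\theta$ and $\varphi$ are linearly independent,
\begin{equation}\label{equiv}
|K|\asymp\|K\|\asymp\|X\|\quad\text{for }K=Y(x)XY(y)^T
\end{equation}
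when $\lambda$ is bounded. If $K=\psi_1(x)\psi_2(y)\neq0$, then the functions $e_i=\overline{\operatorname{sgn}\psi_i}$ satisfy $|e_i|\le1$ and
\begin{equation}\label{test}
\iint e_1(x)K(x,y)e_2(y)\,dxdy=\iint|K(x,y)|\,dxdy\ge\|K\|^2/|K| .
\end{equation}

\textbf{(b) Symbols.} A \emph{symbol} is a $2\pi$-periodic family $B(t)$ of continuous kernels, defined for almost all $t$. If $|B(t)|$ is integrable, put $\hat B(j)=\frac1{2\pi}\int_{-\pi}^\pi e^{ijt}B(t)dt$ and
\begin{equation}\label{op}
\Op(B)f(x+j)=\sum_{l\in\Z}\int_0^1\hat B(j-l;x,y)f(y+l)\,dy,\qquad x\in[0,1),\ j\in\Z .
\end{equation}
For compactly supported $f$ this equals $\frac1{2\pi}\int_{-\pi}^\pi e^{ijt}(B(t)f_t)(x)dt$, where $f_t(y)=\sum_lf(y+l)e^{-ilt}$ is the Gelfand transform. Thus $E_n=\Op(P_n)$. By the Hausdorff--Young inequality, the same integral converges absolutely and represents (\ref{op}) if $f\in L_p$, $p\le2$, and $|B|\in L_p(-\pi,\pi)$. The Gelfand transform is unitary on $L_2$, where $\Op(B)$ becomes multiplication by $B(t)$.

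We say that $\Op(B)$ is \emph{defined on $L_p$} if $|B|$ is integrable and the symmetric partial sums of (\ref{op}) converge in $L_{1,loc}$ for every $f\in L_p$. By the Banach--Steinhaus theorem, it is then bounded from $L_p$ to $L_1(0,1)$. Intervals of quasimomenta are taken modulo $2\pi$, and we set
\[
I_n=[\pi n-\pi/2,\ \pi n+\pi/2].
\]

\textbf{(c) Partial integrals, parentheses and principal values.} The part of the expansion up to the quasimomentum $R$ is
\[
S_R=\Op(B_R),\qquad B_R(t)=\sum_{n:\,\kappa_n(t)<R}P_n(t).
\]
For $q=0$ this is the partial Fourier integral $D_R$, that is, convolution with $\sin(Rx)/(\pi x)$. Fix $h\in(0,\pi/2]$ and call $R$ \emph{admissible} if $\dist(R,\pi\Z)\ge h$. An admissible $R$ never separates $P_n(t)$ from $P_{n+1}(t)$ when $|t-\pi n|<h$. These pairs are the parentheses of \cite{V1}. The value $R=\pi n$ opens the $n$th parenthesis, since $B_{\pi n}=P_1+\dots+P_n$.

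Define $S_{R,\varepsilon}$ by deleting from $B_R(t)$ each $P_n(t)$ such that $\lambda_n(t_0)$ is a spectral singularity for some $t_0$ with $|t-t_0|<\varepsilon$. Then $S_{R,\varepsilon}f$ is a finite sum of separate integrals of the form appearing in (\ref{elegant}). Its limit as $\varepsilon\to0$ is the \emph{principal value}. The substitution $\lambda=\lambda_n(t)$ turns these integrals into the integrals over the spectrum used in \cite[Theorem 9]{V1}.

\section{Singularities of the Bloch Projections}

We begin with a fixed point of the spectrum.

\begin{definition}
Let $\Lambda=\lambda_n(t_0)$ be a zero of order $m$ of $F-2\cos t_0$, and a zero of order $r\ge0$ of the matrix $M-F/2$. The \emph{order} of $\Lambda$ is
\[
\beta(\Lambda)=\frac{m-1}{m}\quad\text{if }t_0\notin\pi\Z,\qquad \beta(\Lambda)=\frac{2(m-1-r)}{m}\quad\text{if }t_0\in\pi\Z .
\]
\end{definition}

The next statement completes the partial classification given in \cite[Section 2]{V1}.

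\begin{proposition}\label{order}
Let $\beta=\beta(\Lambda)$. On each side of $t_0$,
\[
P_n(t)=|t-t_0|^{-\beta}H(|t-t_0|^{1/m}),
\]
where $H$ is analytic near $0$ and $H(0)$ has rank one. The point $\Lambda$ is a spectral singularity if and only if $\beta>0$, and then $\beta\ge1/2$. It is an ESS if and only if $t_0\in\pi\Z$ and $m\ge2r+2$.
\end{proposition}

\begin{proof}
On each side of $t_0$, $\lambda_n(t)$ is a convergent series in $|t-t_0|^{1/m}$. The distance $|\lambda_n(t)-\Lambda|$ is of order $|t-t_0|^{1/m}$ if $t_0\notin\pi\Z$, and of order $|t-t_0|^{2/m}$ otherwise. By (\ref{kernel}), $P_n$ is meromorphic in $|t-t_0|^{1/m}$, so it suffices to find its growth. We have
\[
\|M-e^{-it}\|^2=\|M-F/2\|^2+2\sin^2t,\qquad \det(M-F/2)=1-F^2/4=\sin^2t .
\]
Hence $\|M-e^{-it}\|\asymp|\lambda-\Lambda|^r$, with $r=0$ if $t_0\notin\pi\Z$ and $2r\le m$ otherwise. By (\ref{kernel}) and (\ref{equiv}), $|P_n(t)|\asymp|\lambda_n(t)-\Lambda|^{r+1-m}\asymp|t-t_0|^{-\beta}$. The kernel $H(0)$ is a nonzero limit of kernels of rank one, so it has rank one.

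If $t_0\in\pi\Z$ and $\beta>0$, then $m\ge r+2$ and $m\ge2r$. Thus $3m\ge4r+4$, which means $\beta\ge1/2$. The remaining assertions follow from the formula for $\beta$, since an ESS is a point with $\beta\ge1$.
\end{proof}

We turn to large $n$. The variation of a symbol is measured by
\[
\|B\|_V=\sup_{x,y}\Big(\sup_t|B(t;x,y)|+\operatorname{Var}_tB(t;x,y)\Big),
\]
and $O_V(1)$ denotes a term for which this norm is bounded uniformly in $n$.

\begin{lemma}\label{normal}
For $n\ge N$ there are numbers $\tau_n$, $d_n$ with $\re\tau_n\ge0$, $|\tau_n|\le Cd_n$, $d_n\le C/n$, and kernels $T_n^\pm$ of rank at most one, such that for $0\le s\le\pi/2$
\begin{equation}\label{nf}
\begin{aligned}
P_{n+1}(\pi n\pm s)&=u_n(s)T_n^\pm+O_V(1),\\
P_n(\pi n\pm s)&=-u_n(s)T_n^\pm+O_V(1).
\end{aligned}
\end{equation}
Here $1/u_n(s)$ is a continuous branch of $\sqrt{s^2-\tau_n^2}$ with positive real part at $s=\pi/2$. Moreover,
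\[
|T_n^\pm|\asymp\|T_n^\pm\|\asymp d_n,\qquad |T_n^+-T_n^-|\le C|\tau_n|,\qquad |P_n(t)|\asymp\|P_n(t)\| .
\]
The number $N$ and the constants are uniform on bounded sets of $q\in L_1[0,1]$.
\end{lemma}

\begin{proof}
Put $\lambda=k^2$, $k=\pi n+z$, $|z|\le3$, and $\tilde Y=(\theta+ik\varphi,\theta-ik\varphi)$. Variation of constants gives $\tilde Y(x)=(e^{ikx},e^{-ikx})U(x)$, where
\begin{equation}\label{U}
U'=\frac{q(x)}{2ik}\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}U,\qquad U(0)=1 .
\end{equation}
Thus $U=1+O(1/n)$ on $[0,1]$. The Gram matrix of the entries of $\tilde Y$ is diagonal up to $O(1/n)$, with diagonal entries $\asymp1$. Therefore (\ref{equiv}) holds for $\tilde Y$ uniformly in $n$ and $z$.

In the basis $\tilde Y$ the monodromy matrix is $\tilde M=\operatorname{diag}(e^{ik},e^{-ik})U(1)$. Write
\[
(-1)^n\tilde M=g(z)+iA(z),\qquad A=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad g=(-1)^nF/2 .
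\]
Then
\begin{equation}\label{abc}
\begin{gathered}
g=\cos z+O(1/n),\qquad a=\sin z+O(1/n),\qquad b,c=O(1/n),\\
g^2+a^2+bc=1 .
\end{gathered}
\end{equation}
For $t=\pi n+s$ the eigenvalue equation is $g(z)=\cos s$. The change from $Y$ to $\tilde Y$ has determinant $-2ik$, so (\ref{kernel}) becomes
\begin{equation}\label{ker2}
P=\frac{\tilde Y(x)(A(z)+\sin s)J\tilde Y(y)^T}{2g'(z)} .
\end{equation}

The function $\cos\sqrt w$ is univalent in $|w|<\pi^2$. Hence $g=\cos\sqrt{w(z)}$ with an analytic function $w(z)=z^2+O(1/n)$. The derivative $w'$ has a simple zero $z_n=O(1/n)$. Put
\[
\tau^2=\tau_n^2=w(z_n),\qquad d_n=\|A(z_n)\| .
\]
By (\ref{abc}), $d_n=O(1/n)$ and $\sin^2\tau=(a^2+bc)(z_n)$, so $|\tau|\le Cd_n$.

By the maximum principle, $(w(z)-\tau^2)/(z-z_n)^2=1+O(1/n)$ in the disc. Thus $w=\tau^2+\zeta^2$, where $\zeta(z)=z+O(1/n)$ is analytic and $\zeta(z_n)=0$. The inverse function $z(\zeta)$ is defined for $|\zeta|\le5/2$, and its derivative is $1+O(1/n)$. In this variable the eigenvalue equation reads
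\[
\zeta^2=s^2-\tau^2 .
\]
Let $1/u_n(|s|)$ be the root corresponding to $\lambda_{n+1}(\pi n+s)$. Then $\lambda_n(\pi n+s)$ corresponds to $-1/u_n(|s|)$.

Since $g'=-\zeta\zeta'\sin\sqrt w/\sqrt w$, we have $|g'/\zeta|\asymp1$. So (\ref{ker2}) has the form $P=H(\zeta,s)/\zeta$, where $H$ is analytic and uniformly bounded for $|\zeta|,|s|\le5/2$. Put $T_n^\pm=H(0,\pm\tau)$. The matrices $A(z_n)\pm\sin\tau$ are singular, and the square of their norm is $d_n^2+2|\sin\tau|^2\asymp d_n^2$. This gives the stated properties of $T_n^\pm$.

Finally, for $0\le s\le\pi/2$,
\[
\frac{H(\zeta,\pm s)}{\zeta}=\frac{T_n^\pm}{\zeta}+H_1(\zeta,\pm s)+\frac{s-\tau}{\zeta}H_2^\pm(s),
\]
where $H_1$, $H_2^\pm$ and their first derivatives are uniformly bounded. We have $|s-\tau|\ge|s-|\tau||$ and $|s+\tau|\ge\max(s,|\tau|)$. Therefore
\begin{equation}\label{su}
\int_0^{\pi/2}\Big|\frac{d\zeta}{ds}\Big|ds=\int_0^{\pi/2}s|u_n(s)|\,ds\le C .
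\end{equation}
The square of $(s-\tau)/\zeta$ is $(s-\tau)/(s+\tau)$, so its modulus is at most $1$. Its derivative has modulus $|\tau||s-\tau|^{-1/2}|s+\tau|^{-3/2}$, and the substitution $s=|\tau|s_1$ shows that the integral of this function is bounded. Hence the last two terms are $O_V(1)$.
\end{proof}

Now we relate $\tau_n$ and $d_n$ to spectral data. Let $\mu_n$ and $\nu_n$ be the zeros of $\varphi(1,\lambda)$ and $F'(\lambda)$ near $(\pi n)^2$. Put
\[
\gamma_n=\lambda_{n+1}(\pi n)-\lambda_n(\pi n),\qquad\delta_n=\mu_n-\lambda_n(\pi n),
\]
\[
\Delta_n=|\gamma_n|+|\delta_n|,\qquad\rho_n=\dist(\nu_n,\sigma(L)),\qquad\eta_n=|\im\tau_n| ,
\]
and let $q_n=\int_0^1q(x)e^{-2\pi inx}dx$.

\begin{lemma}\label{data}
Uniformly on bounded sets of potentials,
\begin{equation}\label{dat}
|\gamma_n|\asymp n|\tau_n|,\qquad\Delta_n\asymp nd_n,\qquad\rho_n\asymp n(|\tau_n|\eta_n)^{1/2},
\end{equation}
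\begin{equation}\label{four}
\begin{aligned}
\Theta_n:=(2\pi n)^2\sin^2\tau_n&=-q_nq_{-n}+O(1/n),\\
2\pi nd_n&=(|q_n|^2+|q_{-n}|^2)^{1/2}+O(1/n).
\end{aligned}
\end{equation}
Here $\Theta_n$ is analytic in $q$, and $d_n$ is continuous in $q$.
\end{lemma}

\begin{proof}
On $|\zeta|\le2$, the map $\zeta\mapsto\lambda$ multiplies distances by a factor $\asymp n$. The point $\nu_n$ corresponds to $\zeta=0$, the edges of the gap to $\zeta=\pm i\tau$, and the nearby spectrum to $\zeta^2=s^2-\tau^2$ with real $s$. Also
\begin{equation}\label{minu}
|\tau|\eta_n\le\min_{s\ge0}|s-\tau||s+\tau|\le2|\tau|\eta_n .
\end{equation}
This proves the first and the third relation in (\ref{dat}).

We have $2k\varphi(1,\lambda)=(-1)^n\phi(z)$, where $\phi=2a+c-b=2\sin z+O(1/n)$. Hence $|\mu_n-\nu_n|\asymp n|\phi(z_n)|$, and so $\Delta_n\asymp n(|\tau|+|\phi(z_n)|)\le Cnd_n$.

For the opposite bound, differentiate the identity in (\ref{abc}) at $z_n$. This gives $2aa'+b'c+bc'=0$, and by Cauchy's estimates $|a(z_n)|\le Cd_n/n$. Therefore, at $z_n$,
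\[
d_n^2\le2|a|^2+|b-c|^2+2|bc|\le C\big(|\phi|^2+|\tau|^2+d_n^2/n^2\big).
\]
For large $n$ this yields $d_n\le C(|\phi(z_n)|+|\tau|)$.

One iteration of (\ref{U}) gives $2\pi n\,b(z_n)=-q_n+O(1/n)$ and $2\pi n\,c(z_n)=q_{-n}+O(1/n)$. Together with $a(z_n)=O(n^{-2})$, this proves (\ref{four}). The last assertion holds because $\sin^2\tau_n=1-F(\nu_n)^2/4$ and $\nu_n$ is a simple zero of $F'$.
\end{proof}

\begin{definition}
For $n\ge N$ put
\[
K_n(p)=\begin{cases}
\dfrac{\Delta_n}{n}\log\dfrac{n}{|\gamma_n|},&p=1,\\[2ex]
\dfrac{\Delta_n^p}{n|\gamma_n|^{p-1}},&1<p<2,\\[2ex]
\dfrac{\Delta_n^2}{n|\gamma_n|}\log\Big(2+\dfrac{|\gamma_n|}{\rho_n}\Big),&p=2,\\[2ex]
\dfrac{\Delta_n^p}{n|\gamma_n|\rho_n^{p-2}},&2<p<\infty .
\end{cases}
\]
If $\Delta_n=0$, we set $K_n(p)=0$. Otherwise a vanishing denominator gives $K_n(p)=\infty$.
\end{definition}

Since $\Delta_n=O(1)$, the condition $\limsup K_n(1)<\infty$ is the same as (\ref{logc}).

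\begin{proposition}\label{Kn}
Let $1\le p<\infty$. Then $K_n(p)\asymp d_n^p\int_0^{\pi/2}|u_n|^pds$, and
\[
1+\int_{I_n}|\alpha_j(t)|^{-p}dt\asymp1+K_n(p),\qquad j=n,\ n+1 .
\]
\end{proposition}

\begin{proof}
We omit the index $n$. The case $\tau=0$ is immediate. Otherwise $|s+\tau|\asymp s+|\tau|$ and $|s-\tau|\asymp|s-\re\tau|+\eta$, so
\[
\int_0^{\pi/2}|u|^pds\asymp|\tau|^{-p/2}\int_0^{|\tau|}\frac{ds}{(s+\eta)^{p/2}}+\int_{2|\tau|}^{\pi/2}\frac{ds}{s^p} .
\]
In the four cases of the definition, this is respectively of order
\begin{equation}\label{up}
\log\frac1{|\tau|},\qquad|\tau|^{1-p},\qquad\frac1{|\tau|}\log\frac{2|\tau|}{\eta},\qquad|\tau|^{-p/2}\eta^{1-p/2}.
\end{equation}
Now apply (\ref{dat}) and (\ref{nf}).
\end{proof}

\section{Spectral Expansion}

First we collect the multiplier estimates that will be used. Put
\[
[B]_p=\sup_{x,y}\|\hat B(\cdot\,;x,y)\|_{\ell_{p'}},
\]
and let $\chi_I$ be the characteristic function of an interval $I$.

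\begin{lemma}\label{mult}
Let $1\le p<\infty$.

$(a)$ If $[B]_p<\infty$, then $\Op(B)$ is defined on $L_p$ and $\|\Op(B)f\|_\infty\le[B]_p\|f\|_p$. We have $[B\chi_I]_p\le C|I|^{1/p}\|B\|_V$, and $[B]_p^p\le C\int|B(t)|^pdt$ if $p\le2$.

$(b)$ If $p>1$ and $\|B\|_V<\infty$, then $\|\Op(B)f\|_p\le C\|B\|_V\|f\|_p$, and $\Op(B\chi_I)f\to0$ in $L_p$ as $|I|\to0$.

$(c)$ Let $p>1$, let $|B|$ be integrable, and suppose that $\|\Op(B)f\|_{L_1(0,1)}\le C_*\|f\|_p$ for compactly supported $f$. For $|e_1|,|e_2|\le1$ put
\begin{equation}\label{v}
v(t)=\iint e_1(x)B(t;x,y)e_2(y)\,dxdy .
\end{equation}
Then $|\int_Iv\,dt|\le CC_*|I|^{1/p'}$, and $\int_Iv\,dt=o(|I|^{1/p'})$ as $|I|\to0$. If $p\ge2$, then also $\|v\|_{L_p(-\pi,\pi)}\le CC_*$.
\end{lemma}

\begin{proof}
$(a)$ The first bound follows from H\"older's inequality in (\ref{op}), since $\int_0^1\|f(y+\cdot)\|_{\ell_p}dy\le\|f\|_p$. The second follows from
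\begin{equation}\label{decay}
|\widehat{B\chi_I}(j)|\le C\|B\|_V\min(|I|,1/|j|).
\end{equation}
The third is the Hausdorff--Young inequality for fixed $x,y$.

$(b)$ Stechkin's inequality states that a scalar function is a Fourier multiplier of $\ell_p(\Z)$, $1<p<\infty$, with norm at most a constant times the sum of its supremum and its variation \cite{EG}. Apply it for fixed $x,y$ and integrate in $y$. For compactly supported $f$, (\ref{decay}) gives $\|\Op(B\chi_I)f\|_p=O(|I|^{1/p'})$. Such $f$ are dense, so the second claim follows.

$(c)$ Take $f(y+l)=c_le_2(y)$ with a finitely supported sequence $(c_l)$. Then
\begin{equation}\label{conv}
\int_0^1e_1(x)\Op(B)f(x+j)\,dx=\sum_l\hat v(j-l)c_l .
\end{equation}
Hence $\|\hat v\|_{\ell_{p'}}\le C_*$. For $p\ge2$ the Hausdorff--Young inequality gives the last claim. Termwise integration of the Fourier series gives
\[
\Big|\int_Iv\,dt\Big|\le C\sum_j|\hat v(j)|\min(|I|,1/|j|)\le CC_*|I|^{1/p'} .
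\]
Any fixed finite set of terms contributes $O(|I|)$, and the tails of $\hat v$ are small in $\ell_{p'}$. This gives the $o$-estimate.
\end{proof}

Next we compare the Green function $G_t$ of $L_t$ with the Green function $G_t^0$ for $q=0$. The superscript $0$ always refers to $q=0$. Put
\[
\omega(R)=\sup_x\int_{-1/2}^{1/2}\frac{|q(x+\xi)|}{1+R|\xi|}\,d\xi .
\]
Then $\omega(R)\to0$ as $R\to\infty$, and $\omega(R)=O(R^{-1}\log R)$ if $q$ is bounded.

\begin{lemma}\label{green}
$(a)$ Let $|\im t|\le\pi$, $\im k\ge-2$ and $\dist(k\pm t,2\pi\Z)\ge h/4$. If $|k|$ is large, then $k^2\notin\sigma(L_t)$ and
\[
|G_t(x,y,k^2)-G_t^0(x,y,k^2)|\le\frac{C}{|k|^2}\int_{-1/2}^{1/2}e^{-|\xi|\im k}|q(x+\xi)|\,d\xi .
\]

$(b)$ For large $n$, the Riesz projection $\Pi_n(t)$ of $L_t$ for the disc $|\lambda|<(\pi n)^2$ is analytic in the complex disc $|t-\pi(n+1)|<\pi-h/2$. It satisfies $|\Pi_n(t)-\Pi_n^0(t)|\le C\omega(n)$ there.
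\end{lemma}

\begin{proof}
For $0\le x-y\le1$,
\[
G_t^0=\frac{i}{2k}\left(\frac{e^{ik(x-y)}}{1-e^{i(k-t)}}+\frac{e^{it}e^{ik(1-x+y)}}{1-e^{i(k+t)}}\right).
\]
For $x<y$ one interchanges $x,y$ and replaces $t$ by $-t$. Thus $|G_t^0(x,y)|\le C|k|^{-1}e^{-\dist(x-y,\Z)\im k}$. For large $|k|$, the equation
\[
G_t(x,y)=G_t^0(x,y)-\int_0^1G_t^0(x,\xi)q(\xi)G_t(\xi,y)\,d\xi
\]
is solved by a uniformly convergent Neumann series, and $|G_t|\le C/|k|$. Substituting this bound in the equation gives $(a)$.

For $t$ as in $(b)$, part $(a)$ applies on the semicircle $k=\pi ne^{i\psi}$, $0\le\psi\le\pi$. Integrate over it, using $|d\lambda|=2|k|^2d\psi$ and $\int_0^\pi e^{-\pi n|\xi|\sin\psi}d\psi\le C/(1+n|\xi|)$.
\end{proof}

We can now prove the expansion theorem.

\begin{theorem}\label{main}
Let $q\in L_1[0,1]$, $1\le p<\infty$ and $f\in L_p(\R)$. Let $R$ be admissible and larger than a number depending only on $q$ and $h$.

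$(a)$ The operators $S_R$ and $S_{R,\varepsilon}$ are defined on $L_p$. As $\varepsilon\to0$, $S_{R,\varepsilon}f\to S_Rf$ uniformly on $\R$, and also in $L_p(\R)$ if $p>1$.

$(b)$ We have $\|S_Rf-D_Rf\|_\infty\le C\omega(R)\|f\|_p$. If $p>1$, then also $\|S_Rf-D_Rf\|_p\le C\omega(R)\|f\|_p$.

$(c)$ If $p>1$, then
\[
f=\lim_{R\to\infty}\ \lim_{\varepsilon\to0}S_{R,\varepsilon}f
\]
in the norm of $L_p(\R)$ and almost everywhere.

$(d)$ Let $R_1<R_2<\dots$ be such values of $R$, tending to infinity. Put $X_1=S_{R_1}$ and $X_j=S_{R_j}-S_{R_{j-1}}$ for $j\ge2$. For every $f\in L_2(\R)$ the series $\sum X_jf$ converges unconditionally to $f$ in $L_2(\R)$, and $\sum\|X_jf\|_2^2\asymp\|f\|_2^2$.
\end{theorem}

\begin{proof}
Let $\pi(n-1)+h\le R\le\pi n-h$. By the asymptotics of the eigenvalues, apart from finitely many $t$,
\begin{equation}\label{BR}
B_R(t)=\begin{cases}\Pi_{n-1}(t),&|t-\pi n|\le\pi n-R,\\ \Pi_n(t),&|t-\pi(n+1)|<R-\pi(n-1).\end{cases}
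\end{equation}
These two intervals cover a period, and each has half-length at most $\pi-h$. Lemma \ref{green}$(b)$ and Cauchy's estimate for the derivative in $t$ therefore give
\[
\|B_R-B_R^0\|_V\le C\omega(R).
\]
Now $(b)$ follows from Lemma \ref{mult}$(a),(b)$.

After the deletion that defines $S_{R,\varepsilon}$, each remaining piece of each $P_j$ has finite $V$-norm, by Proposition \ref{order}. Let $\Lambda\in\sigma(L_{t_0})$ be a spectral singularity. For $t$ near $t_0$, the eigenvalues that merge at $\Lambda$ lie on the same side of the circle used in (\ref{BR}). So their projections are all present in $B_R(t)$ or all absent. Their sum $\Pi_\Lambda(t)$ is the Riesz projection for a small disc about $\Lambda$, and its kernel is analytic near $t_0$. Hence, for small $\varepsilon$, the symbol of $S_R-S_{R,\varepsilon}$ is a finite sum of terms $\Pi_\Lambda\chi_I$ with $|I|\le2\varepsilon$. Lemma \ref{mult}$(a),(b)$ now gives $(a)$.

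For $1<p<\infty$, $D_Rf\to f$ in $L_p$ by the theorem of M.~Riesz, and almost everywhere by the Carleson--Hunt theorem \cite{Gr}. So $(c)$ follows from $(a)$ and $(b)$.

For $(d)$ we use the classical argument for quadratically close projections (cf.\ \cite[Ch.~V, \S4]{Ka}). Consider any finite sum of the $X_j$ with $j\ge2$. For almost every $t$ its symbol is $\sum Z_n$, taken over large $n$ with $t\in I_n$. Each $Z_n$ is $0$, $P_n+P_{n+1}$, $P_n$ or $P_{n+1}$, and the last two cases occur only if $\dist(t,\pi\Z)\ge h$.

A nonzero $Z_n$ is thus the Riesz projection for the image under $k\mapsto k^2$ of one of the circles $|k-\pi n|=2$, $|k-\kappa_n(t)|=h$, $|k-\kappa_{n+1}(t)|=h$. By Lemma \ref{green}$(a)$, the difference $Z_n'=Z_n-Z_n^0$ has norm at most $C/n$. The $Z_n^0$ are mutually orthogonal self-adjoint projections, and $Z_n=(Z_n^0+Z_n')^2$. Hence
\[
\Big\|\sum Z_n\Big\|\le1+2\Big(\sum\|Z_n'\|^2\Big)^{1/2}+\sum\|Z_n'\|^2\le C .
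\]
So all finite sums of the $X_j$ are uniformly bounded in $L_2$. We also have $X_iX_j=\delta_{ij}X_j$, and $\sum X_jf=f$ by $(c)$. Therefore the convergence is unconditional, and $\|\sum\pm X_jf\|_2\asymp\|f\|_2$ for every choice of signs. Averaging over the signs completes the proof.
\end{proof}

If $R_j$ runs through the numbers $\pi n\pm h$, then the $X_jf$ with $j\ge2$ are the integrals and parentheses of \cite[Theorem 7]{V1}, apart from finitely many initial ones.

\begin{remark}\label{sharp}
The range $1<p<\infty$ in $(c)$ cannot be enlarged for any $q$. By Kolmogorov's example, there is $f\in L_1$ for which $D_Rf$ is unbounded almost everywhere on an interval. There are also $f\in L_1$ for which $D_Rf$ is unbounded in $L_1(0,1)$, and $f\in C_c$ for which it is unbounded at a point. Since $\|D_Rf-D_{R'}f\|_\infty\le|R-R'|\|f\|_1$, the same happens along admissible $R$. By $(b)$ it then happens for $S_Rf$.
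\end{remark}

Now we determine which principal values are needed.

\begin{theorem}\label{pv}
Let $1\le p<\infty$ and let $I$ be a closed interval of positive length. The operator $\Op(P_n\chi_I)$ is defined on $L_p$ if and only if $\beta(\lambda_n(t))<1/p$ for all $t\in I$. In that case $[P_n\chi_I]_p<\infty$.
\end{theorem}

\begin{proof}
Suppose that $\beta<1/p$ on $I$. If $p\le2$, then $|P_n|\in L_p(I)$ by Proposition \ref{order}. If $p>2$, that proposition gives $\beta=0$ on $I$ and $\|P_n\chi_I\|_V<\infty$. In both cases Lemma \ref{mult}$(a)$ applies.

Conversely, let the operator be defined on $L_p$. Integrability of the symbol gives $\beta<1$, which settles the case $p=1$. Let $p>1$ and $t_0\in I$. Choose $e_1,e_2$ as in (\ref{test}) for the kernel $H(0)$ of Proposition \ref{order}. For short intervals $I'\subset I$ with endpoint $t_0$, the function (\ref{v}) satisfies $|\int_{I'}v|\asymp|I'|^{1-\beta}$. By Lemma \ref{mult}$(c)$ this is $o(|I'|^{1/p'})$. Hence $\beta<1/p$.
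\end{proof}

Thus the ESS are exactly the points that require a principal value in $L_1$. For $p\ge2$ every spectral singularity requires one. To treat the parentheses, we need estimates that are uniform in $n$.

\begin{lemma}\label{half}
Let $1\le p<\infty$ and $n>N$.

$(a)$ If $I\subset I_n$ is an interval and $j\in\{n,n+1\}$, then $[P_j\chi_I]_p\le C(1+K_n(p))^{1/p}$. For $f\in C_c\cap C^1$ we also have
\[
\|\Op(P_j\chi_I)f\|_\infty\le C_f\,n^{-1}(1+K_n(p))^{1/p}.
\]

$(b)$ Let $B$ be $P_n$ or $P_n\chi_{I_n}$, and suppose that $|B|$ is integrable. Let $C_*$ be the norm of $\Op(B)$ as an operator into $L_1(0,1)$. For $p>1$ its domain is the set of compactly supported functions in $L_p$. For $p=1$ its domain is the set of $f\in C_c$ supported in $[-1,2]$, with the supremum norm. Then $K_n(p)^{1/p}\le C(1+C_*)$.
\end{lemma}

\begin{proof}
We omit the index $n$ in $\tau,\eta,d,u,T^\pm$.

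$(a)$ For $p\le2$ the first bound follows from Lemma \ref{mult}$(a)$ and Proposition \ref{Kn}. Let $p>2$. We may assume that $d>0$ and $\eta>0$, since otherwise $T^\pm=0$ or $K_n(p)=\infty$. We have
\[
|u(s)|\le|\tau|^{-1/2}|s-\tau|^{-1/2},\qquad|u'(s)|\le|u(s)|/|s-\tau| .
\]
For $l\ge0$, the set $\{s:2^l\eta\le|s-\tau|<2^{l+1}\eta\}$ consists of at most two intervals of length at most $2^{l+2}\eta$. On each of them
\begin{equation}\label{dyad}
\|u\|_V\le C|\tau|^{-1/2}(2^l\eta)^{-1/2}.
\end{equation}
By Lemma \ref{mult}$(a)$, for any interval $I'\subset[0,\pi/2]$,
\[
[u\chi_{I'}]_p\le C|\tau|^{-1/2}\sum_{l\ge0}(2^l\eta)^{1/p-1/2}\le C|\tau|^{-1/2}\eta^{1/p-1/2}.
\]
Now (\ref{nf}), (\ref{up}) and Proposition \ref{Kn} give the first bound.

For $f\in C_c\cap C^1$, (\ref{U}) and integration by parts give $\int_0^1\tilde Y(y)f_t(y)dy=O(1/n)$ uniformly in $t$. By (\ref{ker2}), $|(P_j(t)f_t)(x)|\le C_f\|P_j(t)\|/n$. Integration over $I$ and H\"older's inequality give the second bound.

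$(b)$ We may assume $d>0$. Then $\tau\ne0$, because $|B|$ is integrable. Choose $e_1,e_2$ as in (\ref{test}) for $T^+$, and put $\vartheta=\iint e_1T^+e_2$. Then $\vartheta\asymp d$. By Lemma \ref{normal}, the function (\ref{v}) satisfies
\begin{equation}\label{vv}
\begin{aligned}
v(\pi n+s)&=-\vartheta u(s)+O(1),\\
v(\pi n-s)&=-(\vartheta+O(|\tau|))u(s)+O(1)
\end{aligned}
\end{equation}
for $0\le s\le\pi/2$. For $s\ge2|\tau|$ we have $u=s^{-1}(1-\tau^2/s^2)^{-1/2}$, so $\re u\ge1/(2s)$.

If $p\ge2$, Lemma \ref{mult}$(c)$ and (\ref{vv}) give $d\|u\|_{L_p(0,\pi/2)}\le C(1+C_*)$, as required.

If $1<p<2$, apply Lemma \ref{mult}$(c)$ to $I=\pi n+[2|\tau|,3|\tau|]$. We obtain $d\le C(1+C_*)|\tau|^{1/p'}$. By (\ref{up}) this is the required bound.

Let $p=1$. By dominated convergence, the bound $C_*$ extends to bounded measurable functions supported in $[-1,2]$. Take such a function $f$ with $f_t=(1+\cos(t-\pi n))e_2$; it satisfies $|f|\le1$. Then
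\[
\Big|\int_{-\pi}^{\pi}(1+\cos s)\,v(\pi n+s)\,ds\Big|\le2\pi C_* .
\]
The part with $|s|>\pi/2$ vanishes if $B=P_n\chi_{I_n}$. If $B=P_n$, it is $O(1)$ by (\ref{nf}) and (\ref{su}) for the index $n-1$, since $1+\cos s$ vanishes at $\pm\pi$. By (\ref{vv}) and (\ref{up}), the remaining part equals
\[
-2\vartheta\int_0^{\pi/2}(1+\cos s)u(s)\,ds+O(1).
\]
Since $\int_0^{2|\tau|}|u|\,ds\le C$, the real part of the last integral is at least $\frac12\log(1/|\tau|)-C$. Hence $d\log(1/|\tau|)\le C(1+C_*)$.
\end{proof}

The following theorem describes all sets of parentheses that can be opened simultaneously.

\begin{theorem}\label{par}
Let $1\le p<\infty$, and let $\mathcal N$ be an infinite set of sufficiently large integers. The following statements are equivalent.

$(a)$ $\sup_{n\in\mathcal N}K_n(p)<\infty$.

$(b)$ For $\dist(R,\pi\mathcal N)\le\pi/2$ the operators $S_R$ are defined on $L_p$. For every $f\in L_p$, $\|S_Rf-D_Rf\|_\infty\to0$ as $R\to\infty$ through these values.

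$(c)$ The operators $S_{\pi n}$, $n\in\mathcal N$, are defined on $L_p$, and $\sup_{n\in\mathcal N}\|S_{\pi n}f\|_{L_1(0,1)}<\infty$ for every $f\in L_p$ (for every $f\in C_c$ if $p=1$).
\end{theorem}

\begin{proof}
Assume $(a)$. If $|R-\pi n|\le\pi/2$, the symbol of $S_R-S_{\pi n-\pi/2}$ is a sum of at most two terms $P_j\chi_I$ of the kind considered in Lemma \ref{half}$(a)$. So these operators are uniformly bounded from $L_p$ to $L_\infty$, and they tend to zero on a dense set. Hence they tend to zero on every $f\in L_p$. The same holds for $q=0$, where $K_n(p)=0$. Theorem \ref{main}$(b)$ at the admissible points $\pi n-\pi/2$ now gives $(b)$.

Statement $(b)$ implies $(c)$, because the $D_R$ are uniformly bounded in $L_p$ for $p>1$, and $C_c\subset L_2$.

Assume $(c)$. We have $\Op(P_n\chi_{I_n})=S_{\pi n}-S_{\pi n-\pi/2}$. By Theorem \ref{main} and the Banach--Steinhaus theorem, the norms $C_*$ of these operators are bounded for $n\in\mathcal N$. Lemma \ref{half}$(b)$ gives $(a)$.
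\end{proof}

Combining Theorems \ref{pv} and \ref{par}, we obtain the criterion for Gelfand's form of the expansion.

\begin{theorem}\label{eleg}
Let $1\le p<\infty$. The following statements are equivalent.

$(a)$ $\sup_n\int_{-\pi}^{\pi}|\alpha_n(t)|^{-p}dt<\infty$.

$(b)$ $\beta(\Lambda)<1/p$ for all $\Lambda\in\sigma(L)$, and $\limsup_{n\to\infty}K_n(p)<\infty$.

$(c)$ All $E_n$ are defined on $L_p$, and $\sum_{j\le n}E_jf-D_{\pi n}f\to0$ uniformly on $\R$ for every $f\in L_p$.

$(d)$ All $E_n$ are defined on $L_p$, and (\ref{elegant}) holds in $L_{p,loc}$ and almost everywhere for every $f\in L_p$ (for every $f\in C_c$, in $L_{2,loc}$ and almost everywhere, if $p=1$).

$(e)$ All $E_n$ are defined on $L_p$, and $\sup_n\|E_nf\|_{L_1(0,1)}<\infty$ for every $f\in L_p$ (for every $f\in C_c$ if $p=1$).

Moreover, for $1<p<\infty$, the expansion (\ref{elegant}) holds in the norm of $L_p(\R)$ for every $f\in L_p$ if and only if $\sup_{n,t}|\alpha_n(t)|^{-1}<\infty$.
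\end{theorem}

\begin{proof}
Propositions \ref{order} and \ref{Kn} give $(a)\Leftrightarrow(b)$, and Theorems \ref{pv} and \ref{par} give $(b)\Rightarrow(c)$. The Riesz and Carleson--Hunt theorems give $(c)\Rightarrow(d)$, and $(d)\Rightarrow(e)$ is clear. Finally, $(e)\Rightarrow(b)$ follows from Theorem \ref{pv}, the Banach--Steinhaus theorem and Lemma \ref{half}$(b)$ with $B=P_n$.

We prove the last assertion. Suppose that $\sup|\alpha_n|^{-1}<\infty$. Then each $P_n$ has finite $V$-norm, and $d_n\sup|u_n|\le C$ by (\ref{nf}). If $d_n>0$, then (\ref{dyad}) and (\ref{minu}) give $\|u_n\|_V\le C\sup|u_n|$. Hence $\|P_n\chi_{I_n}\|_V\le C$, and the operators $\Op(P_n\chi_{I_n})$ are uniformly bounded in $L_p$.

For $f\in C_c\cap C^1$, the functions $\Op(P_n\chi_{I_n})f$ are $O(1/n)$ by Lemma \ref{half}$(a)$ and $O(1/(1+|x|))$ by (\ref{decay}). So they tend to zero in $L_p$. By density this holds for all $f\in L_p$. Theorem \ref{main}$(c)$ then gives $S_{\pi n}f\to f$ in $L_p$.

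Conversely, suppose that (\ref{elegant}) holds in the norm of $L_p$. By the closed graph and Banach--Steinhaus theorems, the $E_n$ are uniformly bounded in $L_p$. By (\ref{conv}), all functions (\ref{v}) with $B=P_n$ are multipliers of $\ell_p$ with uniformly bounded norms. Hence $|v(t)|\le C$ almost everywhere, and by continuity wherever $\lambda_n(t)$ is simple. Fix such a $t$ and choose $e_1,e_2$ as in (\ref{test}) for $P_n(t)$. Since $|P_n(t)|\asymp\|P_n(t)\|$, we obtain $\|P_n(t)\|\le C$.
\end{proof}

By $(e)$, if the criterion fails, then no reordering of the bands restores (\ref{elegant}). For $p=1$, the equivalence of $(a)$ with local convergence is essentially the theorem of \cite{V2}. For $p=2$, the last assertion is essentially contained in \cite{Mc,GT}.

\section{The Expansion for Typical Potentials}

Let $\xi_j$, $j\in\Z$, be independent random variables, uniformly distributed in the unit disc of $\C$. For $q\in L_1[0,1]$ and $\varepsilon>0$ put
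\[
q^\xi(x)=q(x)+\varepsilon\sum_{j\in\Z}(1+|j|)^{-2/3}\xi_je^{2\pi ijx}.
\]
The perturbation has norm at most $C\varepsilon$ in $L_2[0,1]$.

\begin{theorem}\label{typ}
$(a)$ For every $q$ and $\varepsilon$, almost surely all Bloch eigenvalues of $L(q^\xi)$ are simple, and the statements $(a)$--$(e)$ of Theorem \ref{eleg} hold for all $1\le p\le2$.

$(b)$ There is a residual set of $q\in L_1[0,1]$ for which all Bloch eigenvalues of $L(q)$ are simple, so that there are no spectral singularities, and yet $\sup_n\|E_nf\|_{L_1(0,1)}=\infty$ for some $f\in C_c$.
\end{theorem}

\begin{proof}
$(a)$ First we show that, almost surely, $F$ has no real critical value. The derivative of $M$ with respect to the potential in a direction $\psi$ is
\[
M\int_0^1\psi(x)\begin{pmatrix}-\theta\varphi&-\varphi^2\\ \theta^2&\theta\varphi\end{pmatrix}dx .
\]
The functions $\theta^2,\theta\varphi,\varphi^2$ are linearly independent. Hence, at each point of $\C\times L_1[0,1]$, there are three Fourier coefficients of the potential with respect to which $M$ is a submersion into $SL_2(\C)$. For a given triple of indices, this holds on an open set. There are countably many triples, so it suffices to consider one triple and its open set.

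Freeze the other $\xi_j$. We obtain an open set of points $(\lambda,\xi)\in\C\times\C^3$ on which $\xi\mapsto M$ is a submersion. Its subset $\{M=\pm1\}$ is a complex curve, whose projection to $\C^3$ has measure zero. Off this subset $\partial_\xi F\ne0$, since the trace is a submersion on $SL_2(\C)\setminus\{\pm1\}$. So $\{\im F=0\}$ is a smooth real hypersurface there. Its points with $\partial_\lambda F=0$ are critical points of its projection to $\C^3$. By Sard's theorem their image has measure zero. The exceptional set of sequences $(\xi_j)$ is the projection of a $\sigma$-compact set, hence measurable, and Fubini's theorem proves the claim.

Next we show that $K_n(2)\to0$ almost surely. Let $w$ and $w'$ be the Fourier coefficients of $q^\xi$ with indices $n$ and $-n$. For large $n$ they lie in the unit disc and have densities at most $Cn^{4/3}$. Regard $\Theta_n$ as a function of $w$, with all other coefficients fixed. By (\ref{four}) and Cauchy's estimate,
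\[
|\partial_w\Theta_n+w'|\le C_0/n\qquad\text{for }|w|\le1,
\]
and the same holds with $w$ and $w'$ interchanged. The probability that both $|w|$ and $|w'|$ are less than $2C_0/n$ is $O(n^{-4/3})$.

If $|w'|\ge2C_0/n$, the derivative of $w\mapsto\Theta_n/w'$ differs from $-1$ by at most $1/2$. So this map is injective on the unit disc, its Jacobian is at least $1/4$, and its image has diameter at most $3$. Conditionally on the other coefficients, each of the events
\[
|\Theta_n|<n^{-3/2}|w'|,\qquad|\im\Theta_n|<n^{-3}|w'|
\]
therefore has probability $O(n^{4/3-3})$. The same is true with $w$ and $w'$ interchanged.

Put $w_n=\max(|w|,|w'|)$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
2C_0/n\le w_n\le1,\qquad|\Theta_n|\ge n^{-3/2}w_n,\qquad|\im\Theta_n|\ge n^{-3}w_n .
\]
By (\ref{four}) and the inequality $|\im\sin^2\tau_n|\le C\eta_n$, it follows that
\[
d_n\le Cw_n/n,\qquad|\tau_n|\ge C^{-1}n^{-7/4}w_n^{1/2},\qquad\eta_n\ge C^{-1}n^{-6}.
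\]
By (\ref{up}), $K_n(2)\le Cn^{-1/4}\log n$. Thus Theorem \ref{eleg}$(b)$ holds for $p=2$. Theorem \ref{eleg}$(a)$ then holds for all $p\le2$ by H\"older's inequality.

$(b)$ For each $j$, the potentials having a multiple Bloch eigenvalue in $|\lambda|\le j$ form a closed set. By $(a)$ this set has no interior points. It remains to show that $\limsup K_n(1)=\infty$ on a residual set, and to apply Theorem \ref{eleg} with $p=1$.

Choose $N_j\ge j$ so that Lemmas \ref{normal} and \ref{data} apply, with $|\tau_n|<1/2$, whenever $\|q\|_{L_1[0,1]}\le j$ and $n\ge N_j$. Let $\mathcal Z_j$ be the set of potentials in this ball such that
\[
d_n\le j/\log(1/|\tau_n|)\qquad\text{for all }n\ge N_j,
\]
where the right side is $0$ if $\tau_n=0$. These sets are closed. Every potential with $\limsup K_n(1)<\infty$ belongs to one of them.

Suppose that $q$ is an interior point of $\mathcal Z_j$. For some $\varepsilon>0$, all the potentials
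\[
q+\varepsilon e^{2\pi inx}+we^{-2\pi inx},\qquad|w|\le\varepsilon,\quad n\ge N_j,
\]
then lie in $\mathcal Z_j$. For them, (\ref{four}) gives $\Theta_n=-\varepsilon w+o(1)$ and $2\pi nd_n\ge\varepsilon+o(1)$ as $n\to\infty$, uniformly in $w$. For large $n$, Rouch\'e's theorem provides $w$ with $\Theta_n=0$. Then $\tau_n=0$ and $d_n>0$, which is a contradiction. So every $\mathcal Z_j$ is nowhere dense.
\end{proof}

\begin{conclusion}
With its principal values and parentheses, the expansion of every Hill operator converges in $L_p(\R)$ and almost everywhere for the same exponents as the Fourier integral. The two modifications have separate causes. The principal value at $\Lambda$ is needed in $L_p$ exactly when $\beta(\Lambda)\ge1/p$. A set of distant parentheses can be opened exactly when $K_n(p)$ is bounded on it. By Theorem \ref{typ}$(b)$, parentheses may be indispensable for an operator with no spectral singularity at all, so the restriction to admissible $R$ in Theorem \ref{main} cannot be dropped even then.
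\end{conclusion}

\end{document}
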